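\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A short proof of cotangent cohomology vanishing\\ for Pl\"ucker algebras}
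\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Christophersen and Ilten on the
cotangent cohomology of the cone over a Grassmannian. Pieri's rule and a
one-line identity for decomposable multivectors determine the K\"ahler
differentials of the cone. The theorem, with its description of the last
module, then follows from Bott's theorem and one long exact sequence.
\end{abstract}

\section*{Introduction}
Let $k$ be a field of characteristic zero and let $2\le r\le n-2$. Write
$A$ for the homogeneous coordinate ring of the Grassmannian
$\GG=\GG(r,n)$ in its Pl\"ucker embedding, $\mm$ for the irrelevant ideal
and $d=r(n-r)+1$ for the dimension of $A$. Christophersen and Ilten
\cite[Theorem 3.1]{CI} proved that, when $\GG\ne\GG(2,4)$, the cotangent
cohomology modules $T^1_A,\dots,T^{d-1}_A$ vanish, and that $T^d_A$
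vanishes exactly when $r=2$ or $r=n-2$. They also computed the dual
$H^0_\mm(\Omega_A)$ of $T^d_A$ and showed that it lies in degree $2$
\cite[Theorem 3.6]{CI}. This settled a question of Wahl
\cite[Problem 2.7]{Wa} for Grassmannians. We reprove all of these
statements. (For $r=1$ or $r=n-1$ the ring $A$ is a polynomial ring.)

The proof in \cite{CI} has two separate parts. The range $i\le d-2$ is
treated through the module of derivations, using $\Ext$ with supports, the
Atiyah extension and Bott's theorem. For $i=d-1$ and $i=d$, the algebra
is presented as a ring of invariants and a four term complex is built from
that presentation. Its cohomology is found using the Cauchy formula, the
decomposition of the space of Pl\"ucker relations, the
Littlewood--Richardson rule and an induction on the degree.

Here all $i$ are treated together through one module, the kernel $K$ of
the Euler contraction $\Omega_A\to\mm$. Section \ref{sec:general} reduces
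the problem to comparing $K_m$ with $H^0(\GG,\Omega_\GG(m))$, which is an
irreducible representation for $m\ge2$. Now $(\Omega_A)_m$ is a quotient of
$A_{m-1}\otimes A_1$. If $p$ is the first Pl\"ucker coordinate, the highest
weight vectors of this tensor product map to forms
$p^{m-2}\,\eta\wedge\dd\eta$, with $\eta$ a decomposable $j$-vector. The
main observation is that the Leibniz rule gives
\[
p\,\eta\wedge\dd\eta=0\qquad\text{for } j\ge2;
\]
see Lemma \ref{key}. This takes the place of the second part of the proof
in \cite{CI}. We use no invariant theory and no plethysm, and we do not
need to know generators of the Pl\"ucker ideal.

The first reduction (Proposition \ref{dual}) and the use of Bott's theorem
and Pieri's rule are shared with \cite{CI}. The approach to the local
cohomology of $\Omega_A$ through Gaussian maps is due to Wahl
\cite[\S1]{Wa}, who also proved that $\Omega_A$ is torsion free when $r=2$
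\cite[Proposition 1.4 and Theorem 2.11]{Wa}. Further credits are given in
the remarks below. No result of these papers is assumed.

\section{Preliminaries}
\subsection{The cotangent complex}
For a finitely generated $k$-algebra $A$ with cotangent complex
$\mathbb{L}$, put $T^i_A=H^i(\Hom_A(\mathbb{L},A))$ and
$T_q^A=H_q(\mathbb{L})$. Then $T_0^A=\Omega_A$. For $q\ge1$ the module
$T_q^A$ is finitely generated and vanishes on the smooth locus of
$\Spec A$. The two are related by a spectral sequence
\begin{equation}\label{ss}
E_2^{p,q}=\Ext^p_A(T_q^A,A)\ \Longrightarrow\ T^{p+q}_A .
\end{equation}
See \cite{An} and \cite{Il}.

\subsection{Pieri's rule}
Let $V$ have basis $e_1,\dots,e_n$, and set $s=n-r$ and $t=\min(r,s)$.
For a non-increasing $\lambda\in\ZZ^n$ we denote by $\Sch_\lambda V$ the
irreducible representation of $\GL(V)$ of highest weight $\lambda$.
Exponents in a weight indicate repetition, and final zeros may be omitted.
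A \emph{highest weight vector} is a non-zero weight vector fixed by the
group $U$ of upper unitriangular matrices. If its weight is $\lambda$, it
generates a copy of $\Sch_\lambda V$. The only tensor product we decompose
is the following case of Pieri's rule \cite[(6.9)]{FH}:
\begin{equation}\label{pieri}
\Sch_{((m-1)^r)}V\otimes{\textstyle\bigwedge^r}V\simeq
\bigoplus_{j=0}^{t}\Sch_{(m^{r-j},(m-1)^j,1^j)}V\qquad(m\ge2).
\end{equation}

\subsection{Bott's theorem}
We regard $\GG$ as the variety of $r$-dimensional quotients of $V$, with
universal sequence $0\to\CR\to V\otimes\CO_\GG\to\CQ\to0$. Thus
$\CO_\GG(1)=\det\CQ$, $\Omega_\GG=\CQ^\vee\otimes\CR$ and
$\omega_\GG\simeq\CO_\GG(-n)$. Put $\rho=(n-1,\dots,1,0)$.

\begin{theorem}[Bott; see {\cite[Corollary 4.1.9]{We}}]\label{bott}
Let $\alpha\in\ZZ^r$ and $\beta\in\ZZ^s$ be non-increasing, and put
$\mu=(\alpha,\beta)+\rho$. If two entries of $\mu$ coincide, then
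$\Sch_\alpha\CQ\otimes\Sch_\beta\CR$ has no cohomology. Otherwise its only
cohomology is in degree $\#\{(a,b):a<b,\ \mu_a<\mu_b\}$. There it equals
$\Sch_\lambda V$, where $\lambda+\rho$ is the decreasing rearrangement of
$\mu$.
\end{theorem}

\section{Computing cotangent cohomology from differentials}\label{sec:general}
In this section $A$ is any standard graded Cohen--Macaulay $k$-algebra of
dimension $d\ge3$ such that $X=\Proj A$ is smooth.

\subsection{Gorenstein cones}
We write $M^\ast$ for the graded $k$-dual of a graded module $M$.

\begin{proposition}\label{dual}
If $A$ is Gorenstein, then up to a shift of the grading
\[
T^i_A\simeq H^{d-i}_\mm(\Omega_A)^\ast\qquad\text{for }0\le i\le d.
\]
\end{proposition}
\begin{proof}
For $q\ge1$ the module $T_q^A$ has finite length, so
$\Ext_A^p(T_q^A,A)=0$ for $p<d$. Every non-zero term of \eqref{ss} with
$q\ge1$ therefore has total degree greater than $d$. Hence
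$T^i_A\simeq\Ext^i_A(\Omega_A,A)$ for $i\le d$. Graded local duality
\cite[Theorem 3.6.19]{BH} identifies this with a shift of
$H^{d-i}_\mm(\Omega_A)^\ast$.
\end{proof}

\subsection{Contraction with the Euler derivation}
Grade $\Omega_A$ so that $\dd$ preserves degrees. The Euler derivation
defines an $A$-linear map $\epsilon$ with $\epsilon(\dd x)=x$ for
$x\in A_1$, and so an exact sequence
\begin{equation}\label{euler}
0\to K\to\Omega_A\xrightarrow{\ \epsilon\ }\mm\to0 .
\end{equation}
For $0\ne x\in A_1$ we have $A_x=B[x,x^{-1}]$ with $B=(A_x)_0$. Thus
$(\Omega_A)_x=(A_x\otimes_B\Omega_B)\oplus A_x\,\dd x$, and $K_x$ is the
first summand. It follows that $\widetilde K=\Omega_X$, so there is a
natural map
\[
\gamma:K\to\bigoplus_{m\in\ZZ}H^0(X,\Omega_X(m)).
\]

\begin{proposition}\label{crit}
Assume that
\begin{enumerate}
\item[\textup{(i)}] $X$ contains a line;
\item[\textup{(ii)}] $H^1(X,\Omega_X)\simeq k$, and all other
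$H^i(X,\Omega_X(m))$ with $1\le i\le d-2$ vanish;
\item[\textup{(iii)}] $\gamma$ is surjective.
\end{enumerate}
Then $H^0_\mm(\Omega_A)=\Ker\gamma$, and $H^i_\mm(\Omega_A)=0$ for
$1\le i\le d-1$.
\end{proposition}
\begin{proof}
The comparison of local and sheaf cohomology gives
\[
H^0_\mm(K)=\Ker\gamma,\quad H^1_\mm(K)=\Coker\gamma,\quad
H^i_\mm(K)=\bigoplus_m H^{i-1}(X,\Omega_X(m))\quad(i\ge2).
\]
So for $1\le i\le d-1$ the only non-zero $H^i_\mm(K)$ is
$H^2_\mm(K)=H^1(X,\Omega_X)\simeq k$. Since $A$ is Cohen--Macaulay, for
$0\le i\le d-1$ the only non-zero $H^i_\mm(\mm)$ is
$H^1_\mm(\mm)=H^0(X,\CO_X)=k$. By the long exact sequence of
\eqref{euler}, it is enough to show that the connecting map between these
two copies of $k$ is non-zero.

Choose a basis $x_0,\dots,x_N$ of $A_1$ such that the line is
$x_2=\dots=x_N=0$. Where $x_a\ne0$, the section $1$ of $\CO_X$ lifts under
$\epsilon$ to $\dd x_a/x_a$. Its image in $H^1(X,\Omega_X)$ is therefore
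the class of the \v{C}ech cocycle $\dd\log(x_b/x_a)$. On the line this
restricts to $\dd\log(x_1/x_0)$, which generates
$H^1(\PP^1,\Omega_{\PP^1})$.
\end{proof}

\begin{remark}
The sequence \eqref{euler} is used to study torsion in \cite[\S2]{GR}. For
its sheaf version and the resulting description of local cohomology, see
\cite[(1.3) and (1.5.2)]{Wa}. The cancellation of the two copies of $k$
appears in Serre dual form in \cite[Proposition 3.4]{CI}.
\end{remark}

\section{The case of Pl\"ucker algebras}\label{sec:grass}
From now on $A$ is the Pl\"ucker algebra of $\GG$. It is a domain, and
$A_1=\bigwedge^rV$ has as a basis the Pl\"ucker coordinates
$p_I=e_{i_1}\wedge\dots\wedge e_{i_r}$, where $I=\{i_1<\dots<i_r\}$. Put
\[
p=p_{\{1,\dots,r\}},\qquad q=p_{\{1,\dots,r-1,r+1\}} .
\]
Setting all the other coordinates to zero defines a line $\ell\subset\GG$.

\begin{theorem}[Christophersen--Ilten]\label{main}
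Let $2\le r\le n-2$ and $(r,n)\ne(2,4)$. Then $T^i_A=0$ for
$1\le i\le d-1$. The module $T^d_A$ is dual to $H^0_\mm(\Omega_A)$, and
\begin{equation}\label{tors}
H^0_\mm(\Omega_A)=H^0_\mm(\Omega_A)_2\simeq
\bigoplus_{\substack{3\le j\le\min(r,n-r)\\ j\text{ odd}}}
\Sch_{(2^{r-j},1^{2j})}V .
\end{equation}
In particular, $T^d_A=0$ if and only if $r=2$ or $r=n-2$.
\end{theorem}
\begin{proof}
By Lemma \ref{coh} below, $A$ is Gorenstein. The three hypotheses of
Proposition \ref{crit} are supplied by the line $\ell$, by Lemma \ref{coh}
and by Proposition \ref{gamma} below, which also computes $\Ker\gamma$.
Now apply Proposition \ref{dual}.
\end{proof}

\subsection{About $H^i(\GG,\Omega_\GG(m))$}

\begin{lemma}\label{coh}
The ring $A$ is Gorenstein, and $A_m\simeq\Sch_{(m^r)}V$ for $m\ge0$.
If $(r,n)\ne(2,4)$, then for $i\le d-2$ we have
\[
H^i(\GG,\Omega_\GG(m))\simeq
\begin{cases}
\Sch_{(m^{r-1},m-1,1)}V&\text{if $i=0$ and $m\ge2$,}\\
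k&\text{if $i=1$ and $m=0$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
The first statement is classical, and we recall the argument. For
$\CO_\GG(m)$ the sequence $\mu$ of Theorem \ref{bott} is
$(m+n-1,\dots,m+s;\ s-1,\dots,0)$. Two runs of consecutive integers either
overlap or lie one above the other, so cohomology occurs only in degrees
$0$ and $rs=d-1$. Moreover $H^0(\GG,\CO_\GG(m))$ vanishes for $m<0$. For
$m\ge0$ it is the irreducible $\Sch_{(m^r)}V$, and so equals its non-zero
subrepresentation $A_m$. Hence $A$ is Cohen--Macaulay, with canonical
module $\bigoplus_mH^0(\GG,\omega_\GG(m))\simeq A(-n)$.

For $\Omega_\GG(m)$ we have $\alpha=(m^{r-1},m-1)$ and
$\beta=(1,0^{s-1})$. The two blocks of $\mu$ consist of the numbers
\[
m+s-1+a,\quad a\in\{0,2,3,\dots,r\},\qquad\text{and}\qquad
s-b,\quad b\in\{0,2,3,\dots,s\}.
\]
A pair $(a,b)$ gives a repetition if $a+b=1-m$, and an inversion if
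$a+b<1-m$. The sums $a+b$ are $0$, the integers from $2$ to $\max(r,s)$,
and the integers from $4$ to $n$. Since $\max(r,s)\ge3$, these are all the
integers from $0$ to $n$ except $1$. This leaves three cases without a
repetition. If $1-m<0$, there is no inversion and
$\lambda=(\alpha,\beta)$. If $1-m=1$, there is one inversion and $\mu$ is
a rearrangement of $\rho$, so $\lambda=0$. If $1-m>n$, there are $rs=d-1$
inversions.
\end{proof}

\begin{remark}
The cohomology of twisted forms on Grassmannians is well known; see Snow
\cite{Sn}. For $\GG(2,4)$ the sum $a+b=3$ is missing as well, and this
accounts for the exception in Theorem \ref{main}.
\end{remark}

\subsection{About the module $K$}
Consider the $\GL(V)$-equivariant $A$-linear surjection
\[
\pi:A\otimes A_1\to\Omega_A,\qquad f\otimes x\mapsto f\,\dd x .
\]
We begin with the classical highest weight vectors of $A_1\otimes A_1$.
For $0\le j\le t$ put $C=\{1,\dots,r-j\}$, $W=\{r-j+1,\dots,r+j\}$ and
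\[
v_j=\sum_{\substack{I\sqcup J=W\\ |I|=|J|=j}}
\sgn(I,J)\,p_{C\cup I}\otimes p_{C\cup J},
\qquad \tau_j=\pi(v_j).
\]
Here $\sgn(I,J)$ is the sign of the shuffle that lists $I$ and then $J$.
For example, $\tau_0=p\,\dd p$ and $\tau_1=p\,\dd q-q\,\dd p$.

The tensor $v_j$ is non-zero and has weight $(2^{r-j},1^{2j})$. To see
that $U$ fixes it, let
$F=\langle e_1,\dots,e_{r+j}\rangle/\langle e_1,\dots,e_{r-j}\rangle$.
Then $v_j$ spans the image of
\[
\textstyle\bigwedge^{2j}F\to\bigwedge^jF\otimes\bigwedge^jF\to
\bigwedge^rV\otimes\bigwedge^rV,
\]
where the first map is comultiplication and the second multiplies each
factor by $e_1\wedge\dots\wedge e_{r-j}$. Both maps commute with $U$, and
$U$ acts trivially on the one-dimensional space $\bigwedge^{2j}F$.

\begin{lemma}\label{key}
Let $1\le j\le t$. Then $\tau_j\in K$, and $\tau_j=0$ if and only if $j$
is even. If $j\ge2$, then $p\,\tau_j=0$.
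\end{lemma}
\begin{proof}
Let $Y=(y_{ab})$ be the usual $r\times n$ coordinate matrix on the chart
$p\ne0$ of $\GG$. Its first $r$ columns form the identity matrix and its
maximal minors are the $p_I/p$. Consequently each minor of $Y$, of any
size, is $0$ or some $\pm p_I/p$.

Let $\Lambda$ be the exterior algebra over $k$ on symbols $\theta_b$,
$b\in W$, and write $\theta_I$ for the product of the $\theta_b$,
$b\in I$, in increasing order. Put $y_a=\sum_{b\in W}y_{ab}\theta_b$ and
\[
\eta=p\,y_{r-j+1}\wedge\dots\wedge y_r,\qquad
w=p\,y_{r-j+1}\wedge\dots\wedge y_{r-1},\qquad u=p\,y_r .
\]
The coefficients of $\eta$, $w$ and $u$ are $p$ times minors of $Y$, so
they lie in $A_1$. Explicitly, $\eta=\sum_I p_{C\cup I}\theta_I$, summed
over the $j$-element subsets of $W$. Since $y_a\wedge y_a=0$, we have
\[
p\,\eta=w\wedge u,\qquad \eta\wedge\eta=0,\qquad u\wedge\eta=0,
\qquad\text{and}\quad w\wedge\eta=0\ \text{ if }j\ge2 .
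\]
These identities hold in $A[p^{-1}]\otimes\Lambda$, hence in its subring
$A\otimes\Lambda$. We may therefore apply $\dd:A\to\Omega_A$ to their
coefficients and compute in $\Omega_A\otimes\Lambda$, without inverting
$p$. Coefficients commute with the $\theta_b$, so the Leibniz rule carries
no sign. By the definition of $\tau_j$,
\[
\eta\wedge\dd\eta=\tau_j\,\theta_W .
\]

Applying $\epsilon$ gives $\epsilon(\tau_j)\theta_W=\eta\wedge\eta=0$, so
$\tau_j\in K$. If $j$ is even, then
$2\,\eta\wedge\dd\eta=\dd(\eta\wedge\eta)=0$, so $\tau_j=0$. If $j$ is
odd, then $v_j$ is a non-zero alternating tensor. By the conormal
sequence, the kernel of $\pi$ on $A_1\otimes A_1$ consists of
differentials of quadrics, and these are symmetric tensors. Thus
$\tau_j\ne0$.

Finally let $j\ge2$. Differentiating $u\wedge\eta=0$ gives
$u\wedge\dd\eta=-\dd u\wedge\eta$, whence
\[
p\,\eta\wedge\dd\eta=w\wedge u\wedge\dd\eta=-w\wedge\dd u\wedge\eta
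=(-1)^j\,\dd u\wedge w\wedge\eta=0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{gamma}
Let $(r,n)\ne(2,4)$. Then $\gamma$ is surjective. Its kernel lies in
degree $2$ and is isomorphic to the right hand side of \eqref{tors}.
\end{proposition}
\begin{proof}
In degrees $m\le1$ the map $\epsilon$ is injective, so $K_m=0$. In these
degrees the target of $\gamma$ is also zero, by Lemma \ref{coh}.

Let $m\ge2$. Since $A$ is a domain and $U$ fixes $p$, the element
$p^{m-2}v_j$ of $A_{m-1}\otimes A_1$ is a highest weight vector of weight
$(m^{r-j},(m-1)^j,1^j)$. It therefore generates the $j$th summand $M_j$
of \eqref{pieri}. Now $\epsilon\pi(p^{m-2}v_0)=p^m\ne0$, so $\epsilon\pi$
is injective on $M_0$. It vanishes on the other $M_j$ by Lemma \ref{key}.
As the $M_j$ are irreducible and pairwise non-isomorphic, we get
$K_m=\bigoplus_{j\ge1}\pi(M_j)$. Here $\pi(M_j)$ is zero if
$p^{m-2}\tau_j=0$, and is isomorphic to $M_j$ otherwise. By Lemma
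\ref{key},
\[
K_2\simeq\bigoplus_{\substack{1\le j\le t\\ j\text{ odd}}}
\Sch_{(2^{r-j},1^{2j})}V,\qquad
K_m\simeq\Sch_{(m^{r-1},m-1,1)}V\quad\text{for }m\ge3 .
\]
By Lemma \ref{coh}, $H^0(\GG,\Omega_\GG(m))\simeq M_1$. The section
$\gamma(p^{m-2}\tau_1)=p^m\,\dd(q/p)$ is non-zero, because $q/p$ restricts
to a coordinate on $\ell$. By Schur's lemma, $\gamma$ maps $\pi(M_1)$
isomorphically onto $H^0(\GG,\Omega_\GG(m))$ and kills the other summands
of $K_m$.
\end{proof}

\begin{remark}
The surjectivity of $\gamma$ is a case of Wahl's conjecture on Gaussian
maps, which Kumar \cite{Ku} proved for all flag varieties. Deducing
surjectivity from the irreducibility of the target is a familiar device;
see \cite[\S2]{Wa}. The identification of $H^0_\mm(\Omega_A)_2$ with the
kernel of a Gaussian map holds for every smooth projectively normal
variety \cite[Propositions 1.4 and 1.8]{Wa}. For general $r$ those results
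leave open whether there is torsion in degrees $m\ge3$. In the proof above
this is decided by the relation $p\,\tau_j=0$.
\end{remark}

\end{document}
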